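# Constant-factor guarantees for generalized malleable scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fotakis, Matuschke and Papadigenopoulos introduced malleable scheduling with set-function processing speeds. For subadditive speeds they turned assignments into schedules at a logarithmic loss. They also gave logarithmic approximations for submodular and XOS speeds. We replace all three logarithms by constants. The loss for subadditive speeds is at most 44/3, and we obtain approximation ratios 5.17 for monotone submodular speeds, 7.44 for general submodular speeds and 70 for XOS speeds. For subadditive speeds on m machines we improve the approximation ratio from polylogarithmic to O((log log m)²).

## 1. Introduction

There is a set $J$ of $n$ jobs and a set $M$ of $m$ machines. Job $j$ has a speed function $g_j:2^M\to\mathbb R_{\ge0}$ with $g_j(\emptyset)=0$. If it runs on a set $S$, it occupies all machines of $S$ for one common interval of length $1/g_j(S)$.

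An *assignment* chooses for each job a set $S_j$ with $g_j(S_j)>0$. Its *load* is $\max_i\sum_{j:i\in S_j}1/g_j(S_j)$. The Assignment problem asks for the minimum load, which we call OPT. The Scheduling problem asks for a schedule of minimum makespan, which is at least OPT.

An assignment is *well-structured* if each machine serves at most one job with $|S_j|>1$. Starting those jobs at time 0 gives a schedule whose makespan equals the load.

All speed functions here are subadditive: $g(S\cup T)\le g(S)+g(T)$. This class contains the fractionally subadditive (XOS) functions, which contain the nonnegative submodular functions. For XOS functions we use the following consequence of LP duality [FMP1, Lemma 4 and its proof]. For every nonempty $S$ there is a probability vector $w^*$ on $S$ with

$$g(T)\ge w^*(T)\,g(S)\qquad\text{for all }T\subseteq S.\tag{1}$$

Here $w(T)$ denotes $\sum_{i\in T}w_i$.

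A *value query* returns $g(S)$. A *demand query* with prices $p$ returns a maximizer of $g(S)-p(S)$. Value queries are always allowed, and values are rationals of polynomial size. We assume monotonicity only where stated.

### Previous results

The main structural theorem of [FMP1] says that, for XOS speeds, every assignment can be made well-structured at a loss of $2e/(e-1)$. The transformation is polynomial for submodular speeds, and it loses a further factor $\ln m$ for subadditive speeds.

Constant approximation ratios were known for scaled matroid ranks [FMP1] and for speed-implementable processing times [FMP3]. The later paper [FMP2] obtained ratio 193 for Assignment with $M^\natural$-concave speeds, a proper subclass of the submodular ones. For the classes below, the best bounds we know of are those of [FMP1].

| Task | Speeds | Previous | This paper |
|---|---|---|---|
| Transformation | subadditive | $\frac{2e}{e-1}\ln m$ | $44/3$ |
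| Transformation | XOS | $3.164$, not polynomial | $3.15$, polynomial |
| Approximation | monotone submodular | $O(\log\min\{n,m\})$ | $5.17$ |
| Approximation | submodular | $O(\log\min\{n,m\})$ | $7.44$ |
| Approximation, demand queries | XOS | $O(\log\min\{n,m\})$ | $70$ |
| Approximation, demand queries | subadditive | $O(\log m\log\min\{n,m\})$ | $O((\log\log m)^2)$ |

### New results

**Theorem 1.** Let an assignment of load $C$ be given.

(a) For subadditive speeds, there is a well-structured assignment of load at most $\frac{44}{3}C$.

(b) For XOS speeds, a well-structured assignment of load at most $3.15\,C$ can be found in deterministic polynomial time with value queries.

**Theorem 2.** For submodular speeds and any $\varepsilon>0$, a randomized polynomial-time algorithm with value queries finds, with high probability, a well-structured assignment of load at most $(2+2e+\varepsilon)\mathrm{OPT}$. For monotone submodular speeds the factor is $2+\frac{2e}{e-1}+\varepsilon$.

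**Theorem 3.** With demand queries, the following can be found in expected polynomial time:

(a) for XOS speeds, a well-structured assignment of load at most $70\,\mathrm{OPT}$;

(b) for subadditive speeds, a schedule of makespan $O((\log\log m)^2)\,\mathrm{OPT}$.

Theorems 2 and 3 thus apply to both Assignment and Scheduling. Value queries alone cannot give Theorem 3, by the lower bound in [FMP1].

Theorem 1(a) is not a polynomial-time result, and we do not obtain a constant-factor algorithm for subadditive speeds. We also do not improve the ratios 4 and 5 of [FMP1] for scaled matroid ranks. In Theorem 1(b), the main point is the running time. The slightly smaller constant comes from tuning a threshold, as remarked in [FMP3].

## 2. Three tools

Write $s_{ij}=g_j(\{i\})$ and

$$P=\Big\{t\in\mathbb R_{\ge0}^{M\times J}:\ \sum_j t_{ij}\le1\text{ for all }i\Big\}.$$

Let $t_j$ be the column of job $j$. As in [FMP2], given a threshold $\sigma>0$ we call machine $i$ *fast* for $j$ if $s_{ij}\ge\sigma$, and *slow* otherwise. Put

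$$\ell_j(t)=\sum_{i\text{ fast for }j}s_{ij}t_{ij}.$$

If $U$ is the set of slow machines in $S$, subadditivity gives

$$g_j(S)\le g_j(U)+\sum_{i\in S\setminus U}s_{ij}.\tag{2}$$

**Lemma 4.** Let $t\in P$ and $\beta>0$. In polynomial time, the jobs with $\ell_j(t)\ge1/\beta$ can be assigned to single machines with load at most $\beta+1/\sigma$.

*Proof.* Put the fraction $s_{ij}t_{ij}/\ell_j(t)$ of such a job $j$ on each fast machine $i$. This fractional assignment has load at most $\beta$ and uses only processing times at most $1/\sigma$. The rounding theorem of [LST] makes a fractional assignment integral while increasing each load by at most the largest processing time used. ∎

The *multilinear extension* of a set function $h$ maps $y\in[0,1]^M$ to $\mathbb E\,h(R)$, where $R$ contains each $i$ independently with probability $y_i$. The next lemma is the cycle cancellation of Chekuri, Kulkarni, Mehta and Vondrák [CKMV]. We prove the form we need.

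**Lemma 5.** For each job $j$, let $\Phi_j$ be the multilinear extension of a submodular function. Suppose its partial derivatives can be computed within additive error $\eta\ge0$. Given $t\in P$, we can find in polynomial time $t'\in P$ such that:

- the support of $t'$ is a forest contained in the support of $t$;
- $\Phi_j(t'_j)\ge\Phi_j(t_j)-2nm\eta$ for all $j$.

*Proof.* Suppose the support contains a cycle $i_1,j_1,i_2,\dots,i_k,j_k$, with indices modulo $k$. Let $c_{ij}$ be the estimated partial derivatives on its edges. If some $c_{ij}\le0$, set $t_{ij}=0$. This loses at most $\eta$, since $\Phi_j$ is affine in each coordinate.

Otherwise put $h_1=1$ and $h_{r+1}=h_rc_{i_rj_r}/c_{i_{r+1}j_r}$ for $r<k$. Consider the direction with entry $h_r$ on $(i_r,j_r)$ and $-h_r$ on $(i_r,j_{r-1})$. It preserves all machine sums, and its estimated directional derivative is zero for $j_1,\dots,j_{k-1}$. Reverse it if necessary so that the estimate for $j_k$ is nonnegative. Move until a coordinate becomes zero.

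For each job on the cycle, one coordinate increases and one decreases, each by at most 1. The mixed second derivatives of $\Phi_j$ are nonpositive and the pure ones vanish. So $\Phi_j$ is convex along the move and loses at most $2\eta$. Every step removes an edge, so there are at most $nm$ steps. ∎

We root each nontrivial tree of the forest at a machine. Every non-isolated job $j$ then has a *parent machine* and a set $D_j$ of *child machines*. The sets $D_j$ are pairwise disjoint.

The last tool is the classical perceptron argument. It lets us run an algorithm on a guess for an unknown vector and correct the guess after each failure.

**Lemma 6.** Let $Q\subseteq[0,1]^N$ be $P$ or a probability simplex, and let $d^*\in Q$ be unknown. We can maintain a guess $d\in Q$ so that the following happens at most $(NB/\delta)^2$ times: we are handed a vector $c$ with $\|c\|_\infty\le B$ and $c\cdot(d^*-d)\ge\delta$.

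*Proof.* Replace $d$ by the Euclidean projection of $d+\frac{\delta}{NB^2}c$ onto $Q$. This decreases $\|d-d^*\|_2^2$ by at least $\delta^2/(NB^2)$. Initially that quantity is at most $N$. ∎

We call each such update a *correction*.

## 3. From assignments to schedules

### 3.1 Subadditive speeds

We use a halving lemma of Feige [F]. We include his picking-game argument in a form that needs no monotonicity.

**Lemma 7.** Suppose each job $j$ has a set $U_j$ of slow machines, and each machine lies in at most two of these sets. Then there are disjoint sets $A_j\subseteq U_j$ with $g_j(A_j)\ge(g_j(U_j)-\sigma)/2$.

*Proof.* In the *game of $j$*, the job and an adversary alternately take free elements of $U_j$ until none remains. The job maximizes $g_j$ of its own set, and the adversary minimizes it. Let $a$ be the value when the job starts, and $b$ the value when the adversary starts.

Play the two optimal adversary strategies against each other. This splits $U_j$ into a set of value at most $a$ and a set of value at most $b$. Hence $a+b\ge g_j(U_j)$.

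If $b\ge(g_j(U_j)-\sigma)/2$, job $j$ will play the game in which the adversary starts. Otherwise $a>(g_j(U_j)+\sigma)/2$. Then $j$ plays the other game, and makes its optimal first move now without actually receiving that machine. This costs it at most $\sigma$. In both cases it is now the adversary's turn. It suffices that $j$ plays optimally and receives the machines of all its remaining moves.

We run all games together by passing a token, starting at any job with an unfinished game. The holder $j$ does the following.

1. If a machine that is free in its game has been claimed by another job, it records that machine as the adversary's move. Otherwise it records an arbitrary free machine.
2. If a free machine remains, it makes its optimal move and claims that machine.
3. If it has just claimed a machine that is free in another job's game, it passes the token to that job. Otherwise it passes the token to any job with an unfinished game.

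At the start of each turn, the holder's game has at most one machine that is free but already claimed, and the other games have none. This invariant is preserved because every machine belongs to at most two games. So no machine is claimed twice. All games finish, and we let $A_j$ be the set claimed by $j$. ∎

Feige iterates halving under bounds on the number of sets containing each element. We need a weighted version, because jobs on one machine can have very different processing times.

**Lemma 8.** Suppose each job $j$ has a set $U_j$ of slow machines and an integer $k_j\ge0$, with

$$\sum_{j:i\in U_j}2^{-k_j}\le1\qquad\text{for all }i.\tag{3}$$

Then there are disjoint sets $A_j\subseteq U_j$ with $g_j(A_j)+\sigma\ge2^{-k_j}(g_j(U_j)+\sigma)$.

*Proof.* Use induction on $k=\max_jk_j$. If $k=0$, the sets $U_j$ are already disjoint.

Let $k\ge1$. Suppose machine $i$ is used by $r_i$ jobs with $k_j=k$. Divide these jobs into $\lceil r_i/2\rceil$ groups of size at most two, and give each group its own copy of $i$. Apply Lemma 7 to the jobs with $k_j=k$ and these copies. We obtain sets $U'_j\subseteq U_j$ with

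$$g_j(U'_j)+\sigma\ge\tfrac12\big(g_j(U_j)+\sigma\big),$$

and at most $\lceil r_i/2\rceil$ of them contain $i$. For these jobs, replace $(U_j,k)$ by $(U'_j,k-1)$.

Their contribution to (3) was $r_i2^{-k}$. It is now at most this number rounded up to a multiple of $2^{1-k}$. All other terms of (3), including the right side, are multiples of $2^{1-k}$. So (3) still holds, and induction completes the proof. ∎

**Proof of Theorem 1(a).** Scale so that $C=1$. Let $f_j=1/g_j(S_j)\le1$. Put $t_{ij}=f_j$ for $i\in S_j$ and $t_{ij}=0$ otherwise, so that $t\in P$. Take $\sigma=3/16$.

By Lemma 4, the jobs with $\ell_j(t)\ge1/4$ fit on single machines with load at most $4+16/3$.

For each other job, let $U_j$ be the slow part of $S_j$. By (2), $f_jg_j(U_j)>3/4$. Choose $k_j\ge0$ with $f_j/2<2^{-k_j}\le f_j$. Then (3) holds, and Lemma 8 gives disjoint sets with

$$g_j(A_j)\ge2^{-k_j}g_j(U_j)-\sigma>\tfrac38-\tfrac3{16}=\tfrac3{16}.$$

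The combined assignment is well-structured and has load at most $4+\frac{16}3+\frac{16}3=\frac{44}3$. ∎

### 3.2 XOS speeds in polynomial time

**Proof of Theorem 1(b).** Scale so that $C=1$, and define $f_j$ and $t$ as above. Put $\varepsilon=10^{-4}$, $\alpha=3.147$ and $\beta=\alpha-1$. Then $\ln\alpha\le\alpha-2$.

By subadditivity, a job with $f_j\le\varepsilon/(nm)$ takes time at most $\varepsilon/n$ on some single machine. Assign all such jobs in this way, adding at most $\varepsilon$ to the load.

For every other job, use Lemma 6 to maintain a guess $w^j$ for a vector $w^{*j}$ satisfying (1) on $S_j$. Define additive speeds $\Delta_{ij}=w^j_i/f_j$ on $S_j$, and write $\Delta_j(T)=\sum_{i\in T}\Delta_{ij}$. Then $\sum_i\Delta_{ij}t_{ij}=1$. Lemma 5 with $\eta=0$ gives a forest solution $t'$ with $\sum_i\Delta_{ij}t'_{ij}\ge1$. We round it as in [FMP1, FMP3], measuring time by the speeds $\Delta$.

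If the parent $i$ of $j$ has $\Delta_{ij}t'_{ij}\ge1/\beta$, let $T_j=\{i\}$. The job then takes time at most $\beta t'_{ij}$.

Otherwise let $D_j(\tau)=\{i\in D_j:t'_{ij}\ge\tau\}$. We have

$$\int_0^1\Delta_j(D_j(\tau))\,d\tau=\sum_{i\in D_j}\Delta_{ij}t'_{ij}>1-\frac1\beta\ge\frac{\ln\alpha}{\beta}=\int_0^1\frac{d\tau}{1+\beta\tau}.$$

So some $\tau$ satisfies $\Delta_j(D_j(\tau))\ge1/(1+\beta\tau)$, and it can be taken among the values $t'_{ij}$. Let $T_j=D_j(\tau)$. Each machine of this set has load at most $\beta(1-\tau)+(1+\beta\tau)=\alpha$. Machines in no such set have load at most $\beta$. The assignment is well-structured.

Now query every $g_j(T_j)$. If $g_j(T_j)\ge(1-\varepsilon)\Delta_j(T_j)$ for all $j$, the true load is at most $\alpha/(1-\varepsilon)+\varepsilon<3.15$, and we stop.

If this fails for some $j$, then (1) gives

$$w^{*j}(T_j)\le f_jg_j(T_j)<(1-\varepsilon)w^j(T_j).$$

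Also $w^j(T_j)=f_j\Delta_j(T_j)\ge f_j/\alpha\ge\varepsilon/(4nm)$. We can therefore correct $w^j$ with $c=-\mathbf 1_{T_j}$ and $\delta=\varepsilon^2/(4nm)$, and repeat. By Lemma 6 there are polynomially many repetitions. ∎

## 4. Submodular speeds: proof of Theorem 2

Let $\kappa(\tau)=1$ in the monotone case and $\kappa(\tau)=e^{-\tau}$ in general. Put

$$\lambda=\int_0^1e^{\tau-1}\kappa(\tau)\,d\tau,$$

which equals $1-1/e$ and $1/e$ respectively. We prove the ratio $2+2/\lambda+O(\varepsilon)$ for small $\varepsilon$. Rescaling $\varepsilon$ then gives the theorem.

**Preparation.** Let $b=\max_j\min_i1/s_{ij}$. Then $b/m\le\mathrm{OPT}\le nb$. We try a geometric sequence of targets with ratio $1+\varepsilon$, abort runs that exceed the time bound, and keep the best result. After scaling, we may assume $\mathrm{OPT}\le1\le(1+\varepsilon)\mathrm{OPT}$.

Assign each job having some $s_{ij}\ge n/\varepsilon$ to such a machine and remove it. This adds at most $\varepsilon$ to the load.

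Set $\sigma=(\lambda-5\varepsilon)/2$. Let $F_j$ be the multilinear extension of $S\mapsto g_j(\text{slow part of }S)$. This set function is submodular with values in $[0,m]$. So sampling estimates $F_j$ and its derivatives to any inverse-polynomial additive accuracy, with exponentially small failure probability. We assume that all estimates succeed. Define

$$\Phi_j(t_j)=\lambda\,\ell_j(t)+F_j(t_j).$$

**Step 1: finding $t\in P$ with $\Phi_j(t_j)\ge\lambda-4\varepsilon$ for all $j$.** We combine Lemma 6 with the differential inequality behind continuous greedy [CCPV, FNS].

Fix an optimal assignment $(S_j)$, with processing times $f_j\le1$. Let $d^*_{ij}=f_j$ for $i\in S_j$ and $d^*_{ij}=0$ otherwise. We maintain a guess $d\in P$ for $d^*\in P$.

For a job $j$ and $\tau\in[0,1]$, let $R=R_{j,\tau}$ contain each slow machine $i$ independently with probability $1-e^{-\tau d_{ij}}$. Define an affine function of $x\in P$ by

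$$H_{j,\tau}(x)=\mathbb E\,g_j(R)+\sum_{i\text{ slow}}x_{ij}\,\mathbb E\big[g_j(R\cup\{i\})-g_j(R)\big]-\kappa(\tau)\big(1-\ell_j(x)\big).$$

We claim that $H_{j,\tau}(d^*)\ge0$, whatever the guess $d$ is. Let $U$ be the slow part of $S_j$. By submodularity, the first two terms at $x=d^*$ sum to at least

$$(1-f_j)\,\mathbb E\,g_j(R)+f_j\,\mathbb E\,g_j(R\cup U)\ \ge\ f_j\,\kappa(\tau)\,g_j(U).$$

In the monotone case the last inequality is clear. In general it follows from [BFNS, Lemma 2.2]: if $h$ is nonnegative and submodular, and $R$ contains each element with probability at most $p$, then $\mathbb E\,h(R)\ge(1-p)h(\emptyset)$. Take $h=g_j(\cdot\cup U)$ and $p=1-e^{-\tau}$. Finally, (2) gives $f_jg_j(U)\ge1-\ell_j(d^*)$, which proves the claim.

Let $\varphi_j(\tau)=\mathbb E\,g_j(R_{j,\tau})$. The chain rule gives

$$H_{j,\tau}(d)=\varphi_j(\tau)+\varphi_j'(\tau)-\kappa(\tau)(1-\ell_j(d)).\tag{4}$$

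We have $|\varphi_j'|\le m^2$, $|\varphi_j''|\le3m^3$ and $\ell_j(d)\le mn/\varepsilon$. So there is a grid of polynomial size in $[0,1]$ such that (4) varies by at most $\varepsilon$ between consecutive grid points.

For each job and grid point, compute by sampling an affine function $\widehat H_{j,\tau}$ that is within $\varepsilon$ of $H_{j,\tau}$ on all of $P$. Suppose $\widehat H_{j,\tau}(d)<-2\varepsilon$ for one of them. Since $\widehat H_{j,\tau}(d^*)\ge-\varepsilon$, its gradient $c$ satisfies $c\cdot(d^*-d)\ge\varepsilon$. The entries of $c$ are polynomially bounded. We correct $d$ and repeat.

After polynomially many corrections, no test fails. Then (4) is at least $-3\varepsilon$ on the grid and at least $-4\varepsilon$ on $[0,1]$. As $\varphi_j(0)=0$,

$$\varphi_j(1)=\int_0^1e^{\tau-1}\big(\varphi_j(\tau)+\varphi_j'(\tau)\big)\,d\tau\ \ge\ \lambda(1-\ell_j(d))-3\varepsilon.$$

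Set $t_{ij}=d_{ij}$ for fast pairs. For slow pairs, let $t_{ij}$ be $1-e^{-d_{ij}}\le d_{ij}$, rounded down finely enough that $F_j$ changes by at most $\varepsilon$. Then $t\in P$ and $\Phi_j(t_j)\ge\lambda-4\varepsilon$.

**Step 2: rounding.** By Lemma 5 with $\eta=\varepsilon/(2nm)$, we may assume that the support of $t$ is a forest and that $\Phi_j(t_j)\ge\lambda-5\varepsilon=2\sigma$. Consider a job $j$ with parent $p$, and apply the first case that fits.

1. *$D_j$ contains a fast machine.* Put $j$ on it. The time is at most $1/\sigma$.
2. *$p$ is fast and $\lambda s_{pj}t_{pj}\ge\sigma$.* Put $j$ on $p$. The time is at most $(\lambda/\sigma)t_{pj}$.
3. *Otherwise.* Setting $t_{pj}$ to zero lowers $\Phi_j$ by less than $\sigma$. For fast $p$ this holds because case 2 fails, and for slow $p$ it follows from subadditivity. Since $D_j$ has only slow machines, a random subset of $D_j$ with probabilities $t_{ij}$ has expected value greater than $\sigma$. Its value is at least $\sigma-\varepsilon$ with probability at least $\varepsilon/m$. Sample until this happens, and use that subset.

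Each machine receives load at most $\lambda/\sigma$ from case 2. Because the sets $D_j$ are disjoint, it receives at most one job from cases 1 and 3 together. So the assignment is well-structured, and its load is at most

$$\frac\lambda\sigma+\frac1{\sigma-\varepsilon}+\varepsilon=2+\frac2\lambda+O(\varepsilon).\qquad∎$$

## 5. A packing lemma

Lemma 5 relies on submodularity. For Theorem 3 we use the following lemma instead. It serves every job at once and places no restriction on set sizes.

**Lemma 9.** Each job $j$ has an explicitly given probability distribution $(\pi_u)_{u\in V_j}$ on its own finite set $V_j$ of *options*. An option $u$ consists of a set $A_u\subseteq M$ and weights $\omega_u:A_u\to\mathbb R_{\ge0}$. Suppose that

$$\sum_j\sum_{u\in V_j:\,i\in A_u}\pi_u\le q\quad\text{for all }i,\qquad\sum_{u\in V_j}\pi_u\,\omega_u(A_u)\le W\quad\text{for all }j,$$

and that $qW\le0.24$. Then in expected polynomial time we can find options $u_j\in V_j$ and pairwise disjoint sets $B_j\subseteq A_{u_j}$ with

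$$\omega_{u_j}(A_{u_j}\setminus B_j)\le1\qquad\text{for every }j.$$

The proof gives each contested machine to the option that weights it most. This bounds both the damage a job suffers and the damage it causes. We then use partial resampling, an idea of Harris and Srinivasan [HS], with a self-contained analysis.

*Proof.* Let $u,v$ be options of different jobs, and let $i\in A_u\cap A_v$. Say that $v$ *beats* $u$ at $i$ if $\omega_v(i)>\omega_u(i)$, breaking ties by job index. Let $a(u,v)$ be the $\omega_u$-weight of the machines at which $v$ beats $u$. Then

$$a(u,v)+a(v,u)=\sum_{i\in A_u\cap A_v}\min\{\omega_u(i),\omega_v(i)\}\le\omega_u(A_u\cap A_v).$$

Give the ordered pair $(u,v)$ the *mass* $\pi_u\pi_v\,a(u,v)$. For each job $j$, the total mass of pairs having either entry in $V_j$ is at most

$$\sum_{u\in V_j}\pi_u\sum_{i\in A_u}\omega_u(i)\sum_{v:\,i\in A_v}\pi_v\le qW\le0.24.\tag{5}$$

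*Algorithm.* Sample a current option for each job independently. For a current option $u$, let $D(u)$ be the sum of $a(u,v)$ over the other current options $v$. While some $D(u)>1$, perform the following step.

1. Take the option $u$ with $D(u)>1$ whose job has the smallest index.
2. Choose another current option $v$ with probability $a(u,v)/D(u)$.
3. Resample the options of these two jobs.

We call $(u,v)$ the *label* of the step. On termination, give each machine to the current option that beats all others containing it. Each current option $u$ loses weight at most $D(u)\le1$. It remains to bound the number of steps.

*Encoding the first $N$ steps.* The *level* of a step is one plus the largest level of an earlier step sharing a job with it. If there is no such step, the level is 1. Steps on the same level share no job.

We build a labelled forest with one node per step. There are $n$ root slots, one for each job. Every node has two child slots, one for each job in its label. A step on level 1 goes into the root slot of its first job. A step on level $h>1$ shares a job with an earlier step on level $h-1$. Choose such a step and job by a fixed rule, and use the corresponding child slot.

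No slot is used twice, and depth equals level. Thus the forest determines, for every job, the ordered list of labels of the steps involving that job.

*Probability of a given forest.* Draw in advance an infinite independent sequence of options for each job, to be used in order. A given forest can occur only if each job's sequence begins with that job's options from its list. This event has probability $\prod\pi_u\pi_v$, where the product runs over the node labels.

Now fix all these sequences. At most one succession of $N$ steps produces the given forest. Indeed, the earlier steps determine the current options, and hence the next option $u$. The next label must then be the next unused entry in the list of $u$'s job.

Since $D(u)>1$ at every step, the algorithm makes the required choices of $v$ with probability at most $\prod a(u,v)$. So the probability of the forest is at most the product of the masses of its labels.

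*Summing over forests.* A forest with $N$ nodes has $n+2N$ slots. Listing which slots are occupied in breadth-first order determines its shape, so there are at most $2^{n+2N}$ shapes.

Fix a shape. Each label must involve the job of its slot, and this job is determined by the parent's label or by the root slot. Summing over labels from the leaves upward and using (5) gives a total of at most $0.24^N$. Therefore

$$\Pr[\text{at least }N\text{ steps}]\le2^n\cdot0.96^N,$$

and the expected number of steps is $O(n)$. ∎

## 6. XOS and subadditive speeds: proof of Theorem 3

### 6.1 The linear program

Let $y_{jS}\ge0$ represent the time that job $j$ spends on the set $S$. Consider the program

$$\min C\quad\text{s.t.}\quad\sum_Sg_j(S)y_{jS}\ge1,\quad\sum_Sy_{jS}\le C\quad(j\in J),\qquad\sum_j\sum_{S\ni i}y_{jS}\le C\quad(i\in M).\tag{6}$$

An optimal assignment gives a feasible solution with $C=\mathrm{OPT}$.

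The dual maximizes $\sum_ja_j$ over $a,h,p\ge0$, subject to $\sum_jh_j+p(M)\le1$ and $a_jg_j(S)\le h_j+p(S)$ for all $j$ and $S$. Demand queries separate these constraints. So the ellipsoid method finds, in polynomial time, an optimal solution of (6) with polynomial support.

Scale time so that its value is $C=1\le\mathrm{OPT}$. Put $z_{ij}=\sum_{S\ni i}y_{jS}$, so that $z\in P$.

For parameters $\sigma$ and $\beta$ chosen below, Lemma 4 places the jobs with $\ell_j(z)\ge1/\beta$ on single machines with load at most $\beta+1/\sigma$. For each *remaining* job, replace every set $S$ by its slow part. By (2), the resulting weights satisfy

$$\sum_Sy_{jS}\le1,\qquad\sum_{S\ni i}y_{jS}\le z_{ij},\qquad\sum_Sg_j(S)y_{jS}\ge1-1/\beta.\tag{7}$$

An *$(x,q)$-distribution* for job $j$ is a probability distribution on sets $A$ of slow machines such that $g_j(A)\ge x$ always, and $\Pr[i\in A]\le qz_{ij}$ for all $i$.

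**Lemma 10.** Let $y_S\ge0$ be weights on sets of slow machines of job $j$. Suppose $\sum_Sy_S\le1$, $\sum_{S\ni i}y_S\le rz_{ij}$ for all $i$, and $\sum_Sg_j(S)y_S\ge V$. If $0<x\le\sigma$ and $x<V$, we can compute an $\big(x,\frac{2\sigma r}{V-x}\big)$-distribution for $j$.

*Proof.* Cut each $S$ greedily into disjoint pieces, closing a piece as soon as its value reaches $x$. This gives $k_S$ pieces with values in $[x,2\sigma)$ and a remainder of value less than $x$. By subadditivity, $g_j(S)\le2\sigma k_S+x$. Hence

$$Z:=\sum_Sk_Sy_S\ge\frac{V-x}{2\sigma}.$$

Give each piece of $S$ probability $y_S/Z$. Machine $i$ then appears with probability at most $rz_{ij}/Z$. ∎

### 6.2 XOS speeds

Take $\sigma=1/20$ and $\beta=9$. By (7) and Lemma 10, each remaining job has a $(\sigma,q)$-distribution with

$$q=\frac{2\sigma}{8/9-\sigma}=\frac{18}{151}<0.12.$$

For each such job and each set $A$ in its distribution, use Lemma 6 to maintain a guess $w$ for a vector $w^*$ satisfying (1) on $A$. Apply Lemma 9 to the options $(A,2w)$, with $W=2$. We obtain disjoint sets $B_j$ such that $w(B_j)\ge1/2$ for the option chosen by $j$.

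Suppose $g_j(B_j)<0.49\sigma$ for some $j$. Since $g_j(A)\ge\sigma$, (1) gives $w^*(B_j)<0.49$. We correct this guess with $c=-\mathbf 1_{B_j}$ and $\delta=0.01$, and apply Lemma 9 again.

There are polynomially many guesses, and each is corrected $O(m^2)$ times. So after polynomially many rounds, $g_j(B_j)\ge0.49\sigma$ for all remaining jobs. The resulting assignment is well-structured and has load at most

$$9+20+\frac{20}{0.49}<70.$$

This proves Theorem 3(a). ∎

### 6.3 Subadditive speeds

Property (1) is no longer available. Instead, each job tries to replace its distribution by a much sparser one of slightly smaller value. When it cannot, the dual prices supply the weights for Lemma 9. The use of doubly exponential scales follows Dütting, Kesselheim and Lucier [DKL].

Take $\sigma=2^{-17}$ and $\beta=2$. Let $K$ be the least positive integer with $2^{2^K}\ge m$. Define

$$q_k=2^{-13-2k-2^k},\qquad\gamma_k=\frac{\sigma}{12\min\{2^k,K\}},\qquad x_0=\sigma,\qquad x_{k+1}=x_k-3\gamma_k.$$

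Since $\sum_{k<K}3\gamma_k\le\frac\sigma4\sum_{k<K}(2^{-k}+1/K)\le\frac34\sigma$, we have $x_k\ge\sigma/4$ for all $k\le K$.

**Classifying the jobs.** Each remaining job has an $(x_0,q_0)$-distribution by (7) and Lemma 10, because $2\sigma/(1/2-\sigma)\le8\sigma=q_0$.

Suppose $j$ has an $(x_k,q_k)$-distribution with $k<K$. Put $r_k=q_{k+1}\gamma_k/(2\sigma)$, and solve the following program over sets of slow machines:

$$\max\sum_Sg_j(S)y_S\quad\text{s.t.}\quad\sum_Sy_S\le1,\qquad\sum_{S\ni i}y_S\le r_kz_{ij},\qquad y\ge0.$$

Its dual minimizes $h+r_k\sum_ip_iz_{ij}$ over $h,p\ge0$, subject to

$$g_j(T)\le h+p(T)\qquad\text{for all sets }T\text{ of slow machines}.\tag{8}$$

Both programs can be solved with demand queries, by putting prohibitive prices on the fast machines.

If the optimum is at least $x_k-2\gamma_k$, Lemma 10 gives an $(x_{k+1},q_{k+1})$-distribution, and we continue with $k+1$. Otherwise we put $j$ in *class $k$*. It keeps its $(x_k,q_k)$-distribution and an optimal dual solution, which satisfies (8) and

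$$h\le x_k-2\gamma_k,\qquad\sum_ip_iz_{ij}\le\sigma/r_k.\tag{9}$$

No job has an $(x_K,q_K)$-distribution. Its sets would be nonempty, yet their expected size would be at most $q_Km<1$. So every remaining job lands in one of the classes $0,\dots,K-1$.

**Scheduling one class.** For each job in class $k$, take as options the sets $A$ of its distribution, with weights $\omega(i)=p_i/\gamma_k$. By (9), the two inequalities of Lemma 9 hold with $q=q_k$ and $W=q_k\sigma/(r_k\gamma_k)$. Moreover,

$$qW=2\Big(\frac\sigma{\gamma_k}\Big)^2\frac{q_k^2}{q_{k+1}}\le2\cdot144\cdot4^k\cdot2^{-11-2k}=\frac9{64}<0.24.$$

Lemma 9 gives sets $A_j$ and pairwise disjoint subsets $B_j\subseteq A_j$ with $p(A_j\setminus B_j)\le\gamma_k$, where $p$ is the price vector of $j$. By subadditivity, (8) and (9),

$$g_j(B_j)\ge g_j(A_j)-g_j(A_j\setminus B_j)\ge x_k-(h+\gamma_k)\ge\gamma_k.$$

So all jobs of class $k$ can run simultaneously, within time $1/\gamma_k\le12K/\sigma$.

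Run the $K$ classes one after another, followed by the single-machine jobs. The makespan is at most

$$\frac{12K^2}\sigma+2+\frac1\sigma=O\big((\log\log m)^2\big).$$

This proves Theorem 3(b). ∎
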